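\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{helly}{Helly's Theorem}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem*{SPdef}{Stabbing Planes}
\newtheorem*{randdef}{Random Formulas}
\newtheorem*{celldef}{Cells and Heavy Clauses}

\newcommand{\SP}{\mathsf{SP}}
\newcommand{\cube}{\{0,1\}^n}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\DeclareMathOperator*{\E}{\mathbb{E}}

\title{A Counting Proof of the Depth Lower Bound\\ for Stabbing Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short and elementary proof of the theorem of Beame, Fleming, Impagliazzo, Kolokolova, Pankratov, Pitassi and Robere that some unsatisfiable CNF formulas on $n$ variables require Stabbing Planes refutations of depth $\Omega(n/\log^2 n)$. The original proof rests on lower bounds in randomized communication complexity. Ours consists of a second moment estimate, a union bound over intersections of halfspaces, and a count of assignments. It also gives more: for every $\delta>0$, a random CNF formula of suitable logarithmic width, with polynomially many clauses, requires depth $(1-\delta)n-1$. Depth $n$ suffices for every unsatisfiable formula.
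\end{abstract}

\section{Introduction}

When a search algorithm reports that an instance has no solution, its run is a proof of that claim, and so limits on proofs become limits on algorithms. For the DPLL algorithm the proof is a tree that branches on variables. Integer programming solvers have more freedom, since they may split a polytope along any integer linear form. Beame et al.~\cite{BFIKPPR} introduced the \emph{Stabbing Planes} ($\SP$) proof system to capture this. An $\SP$ refutation repeatedly divides the current polytope into the parts $ax\le b-1$ and $ax\ge b$, until every part is empty.

Such branching can save a great deal of depth. For instance, Beame et al.\ refute the Tseitin formulas on bounded-degree graphs in depth $O(\log^2 n)$. Their main lower bound, which is the subject of this paper, says that on other formulas one can do little better than branching on all $n$ variables.

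\begin{thm}[Beame et al.~\cite{BFIKPPR}]\label{thm:old}
There are unsatisfiable CNF formulas $F_n$, with $n$ variables and $\mathrm{poly}(n)$ clauses, all of whose $\SP$ refutations have depth $\Omega(n/\log^2 n)$.
\end{thm}

The upper bounds and simulations in \cite{BFIKPPR} have direct proofs, but Theorem~\ref{thm:old} depends on a long chain of results. A refutation is first turned into a randomized communication protocol for finding a falsified clause, using Muroga's bound on the weights of threshold functions~\cite{Muroga} and Nisan's protocol for comparing integers~\cite{Nisan}. A theorem of G\"o\"os and Pitassi~\cite{GP} then rules out short protocols for Tseitin formulas composed with a gadget. That theorem goes through critical block sensitivity, and rests in turn on the randomized lower bound for set disjointness~\cite{KS,Razborov}.

\subsection*{A Direct Lower Bound}

We replace this chain by a counting argument, which proves a stronger statement. Write $\calF(n,k)$ for the distribution of random $k$-CNF formulas with $n$ variables and $n2^k$ clauses.

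\begin{thm}\label{thm:main}
For every $\delta\in(0,1)$ there is a constant $c$ such that, for $k=\lceil c\log n\rceil$, the following holds with probability $1-o(1)$. The formula $F\sim\calF(n,k)$ is unsatisfiable, and every $\SP$ refutation of $F$ has depth at least $(1-\delta)n-1$.
\end{thm}

These formulas have at most $2n^{c+1}$ clauses, so Theorem~\ref{thm:old} follows by taking $\delta=1/2$.

The idea is to follow a uniformly random assignment down the refutation. Say that a clause is \emph{heavy} at a node if more than an $n^{-5}$ fraction of the assignments reaching that node falsify it. No clause is heavy at the root. To isolate a falsified clause, the refutation must make that clause heavy at some step. However, halfspaces are too few to be tailored to a random formula: at any node reached by many assignments, only $O(n^3)$ clauses are heavy. Just before turning heavy, each of them was falsified with probability at most $n^{-5}$. So each step succeeds with probability $O(n^{-2})$, and a path has too few steps. Most assignments must therefore end at leaves that few assignments reach, which forces the tree to be large.

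The only facts that we use without proof are Helly's theorem and the usual estimate for the volume of a Hamming ball. Our formulas are random and have logarithmic width, whereas those of G\"o\"os and Pitassi are explicit and have constant width and linear size. These properties are not part of Theorem~\ref{thm:old}, and our argument does not provide them.

\subsection{Related Work}

\paragraph{Lower Bounds for Random Formulas.}
Random formulas of logarithmic width were shown to be hard for Cutting Planes by Fleming et al.~\cite{FPPR} and by Hrube\v{s} and Pudl\'ak~\cite{HP}. Sokolov~\cite{Sokolov} simplified their proofs using bottleneck counting~\cite{HC}, in which assignments are charged to the nodes of a proof. Our final count is of this general kind. Gl\"aser and Pfetsch~\cite{GlP} used interpolation to show that such formulas require $\SP$ size $2^{n^{\Omega(1)}}$, and hence depth $n^{\Omega(1)}$.

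The strongest earlier depth bound that we know of follows from work of Riazanov, Sofronova, Sokolov and Yuan~\cite{RSSY}. They show that finding a falsified clause in these formulas takes $\Omega(n)$ bits of randomized communication, which gives depth $\Omega(n/\log n)$ by the reduction of \cite{BFIKPPR}. Their proof restructures the protocol using density-restoring partitions and maintains closures in expander graphs. It accounts for each clause at the moment when it enters a closure. We account for a clause in the same way, at the moment when it turns heavy, but need neither the partitions nor the closures.

\paragraph{Counting Proof Lines.}
De Rezende, Engstr\"om, Ghannane and Risse~\cite{dREGR} prove superpolynomial lower bounds for every tree-like semantic proof system with a bounded number of possible lines. They construct a pseudo-measure for random clique formulas and control it by a union bound over all the weakenings of axioms that a proof could use. A union bound of this kind is also at the centre of our proof. We apply it to a simpler quantity, the number of heavy clauses.

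\paragraph{Geometric Arguments.}
Dantchev et al.~\cite{DGGM} prove $\SP$ depth bounds without communication complexity, and obtain $\Omega(\log n)$ for several combinatorial principles. The observation that a leaf of a refutation needs only about $n$ clauses appears in \cite{BFIKPPR}. Dadush and Tiwari~\cite{DT} used it to prove a size bound of about $2^n/n$ for the formula consisting of all $2^n$ clauses of width $n$. We treat leaves in the same way.

\subsection{Organization}

Section~\ref{sec:prelim} contains the definitions and classical facts. We bound the number of heavy clauses in Section~\ref{sec:heavy} and prove Theorem~\ref{thm:main} in Section~\ref{sec:depth}. Section~\ref{sec:other} records what the same argument gives for other kinds of queries.

\section{Preliminaries}\label{sec:prelim}

Logarithms are in base $2$, and $h$ denotes the binary entropy function. For $0<\eta<1/2$, a Hamming ball of radius $\eta n$ in $\cube$ has at most $2^{h(\eta)n}$ points. We also use the following theorem of Helly~\cite{Helly}.

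\begin{helly}
If finitely many convex sets in $\mathbb{R}^n$ have no common point, then some $n+1$ or fewer of them have no common point.
\end{helly}

A clause $\bigvee_{i\in I}x_i\vee\bigvee_{j\in J}\neg x_j$ is represented by the inequality $\sum_{i\in I}x_i+\sum_{j\in J}(1-x_j)\ge 1$. A point of $\cube$ violates this inequality exactly when it falsifies the clause.

\begin{SPdef}
An \emph{$\SP$ refutation} of a CNF formula $F$ on $n$ variables is a rooted binary tree with the following properties.
\begin{itemize}
\item \emph{Internal nodes.} The two edges leaving an internal node carry the inequalities $ax\le b-1$ and $ax\ge b$, for some $a\in\mathbb{Z}^n$ and $b\in\mathbb{Z}$.
\item \emph{Leaves.} For each leaf, no point of $[0,1]^n$ satisfies both the inequalities on the path to that leaf and the inequalities of all clauses of $F$.
\end{itemize}
Its \emph{depth} is the largest number of edges on a path from the root to a leaf.
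\end{SPdef}

In \cite{BFIKPPR} each leaf also carries a Farkas certificate of infeasibility, which has no effect on depth. The coefficients may be arbitrarily large. Even so, an inequality can cut the Boolean cube in only a few ways, as the following argument of Chow shows.

\begin{lem}[Chow~\cite{Chow}]\label{lem:chow}
For $n\ge 3$, at most $2^{2n^2}$ sets have the form $S=\{x\in\cube: ax\ge b\}$.
\end{lem}

\begin{proof}
We claim that $S$ is determined by its size and the vector $\sum_{x\in S}x$. If $S'\subseteq\cube$ has the same size and vector sum, then $ax-b$ has the same total over $S$ and over $S'$, and so
\[
\sum_{x\in S\setminus S'}(ax-b)=\sum_{x\in S'\setminus S}(ax-b).
\]
All terms on the left are nonnegative and all terms on the right are negative. Hence $S'\subseteq S$, and so $S'=S$. The size and the vector sum together take at most $(2^n+1)^{n+1}\le 2^{2n^2}$ values.
\end{proof}

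\begin{randdef}
A \emph{random $k$-clause} has a uniformly chosen set of $k$ distinct variables, with independent uniform signs. A formula $F\sim\calF(n,k)$ is the conjunction of $m=n2^k$ independent random $k$-clauses.
\end{randdef}

The expected number of satisfying assignments of $F$ is $2^n(1-2^{-k})^m\le(2/e)^n$. Thus, as is well known, $F$ is unsatisfiable with probability $1-o(1)$.

\section{Lower Bounds on Stabbing Planes}\label{sec:lower}

We now prove our main result, which we first repeat.

\begin{mainagain}
For every $\delta\in(0,1)$ there is a constant $c$ such that, for $k=\lceil c\log n\rceil$, the following holds with probability $1-o(1)$. The formula $F\sim\calF(n,k)$ is unsatisfiable, and every $\SP$ refutation of $F$ has depth at least $(1-\delta)n-1$.
\end{mainagain}

Given $\delta$, choose $\eta\in(0,1/2)$ with $h(\eta)<\delta$, and then choose $c$ with $(1-\eta)^c\le 2^{-12}$. For example, if $\delta=1/2$ then $\eta=1/10$ and $c=80$ will do. This choice ensures that
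\begin{equation}\label{eq:k}
2^{-k}\le(1-\eta)^k\le n^{-12}.
\end{equation}
We assume throughout that $n$ is sufficiently large in terms of these constants.

\begin{celldef}
A \emph{cell} is the set of points of $\cube$ that satisfy some list of at most $n$ linear inequalities. A cell $Q$ is \emph{large} if $|Q|\ge 2^{\delta n}$. A clause is \emph{heavy} for $Q$ if it is falsified by more than $n^{-5}|Q|$ points of $Q$, and \emph{light} for $Q$ otherwise.
\end{celldef}

The family of cells does not depend on $F$. By Lemma~\ref{lem:chow} it has at most $2^{2n^3}$ members, since a short list can be padded with the inequality $0\ge0$.

\subsection{Large Cells Have Few Heavy Clauses}\label{sec:heavy}

Two random points of a large cell are almost always far apart, and two points that are far apart rarely falsify the same clause. This gives the one property of random formulas that the lower bound needs.

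\begin{lem}\label{lem:heavy}
With probability at least $1-2^{-n^3}$ over $F\sim\calF(n,k)$, for every large cell $Q$ at most $3n^3$ clauses of $F$ are heavy for $Q$.
\end{lem}

\begin{proof}
Fix a large cell $Q$. Let $C$ be a random $k$-clause, and let $p(C)$ be the fraction of points of $Q$ that falsify it. Then $p(C)^2$ is the probability that two independent uniform points $x,y\in Q$ both falsify $C$.

Suppose that $x$ and $y$ are at Hamming distance $D$. For both to falsify $C$, its variables must lie among the $n-D$ coordinates where $x$ and $y$ agree, and each of its $k$ signs is then forced. Over the choice of $C$, this has probability
\[
2^{-k}\binom{n-D}{k}\Big/\binom{n}{k}\le 2^{-k}(1-D/n)^k .
\]
For any $x$, the probability over $y$ that $D\le\eta n$ is at most $2^{h(\eta)n}/|Q|\le 2^{(h(\eta)-\delta)n}$, which is exponentially small. Using \eqref{eq:k}, we obtain
\[
\E_C\big[p(C)^2\big]\le 2^{-k}\Big((1-\eta)^k+2^{(h(\eta)-\delta)n}\Big)\le 2^{-k}\cdot 2n^{-12}.
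\]
By Markov's inequality, $C$ is heavy for $Q$ with probability at most
\[
n^{10}\cdot 2^{-k}\cdot 2n^{-12}=\frac{2}{nm}\le\frac{1}{2m}.
\]

The $m$ clauses of $F$ are independent, so the probability that at least $t=3n^3$ of them are heavy for $Q$ is at most $\binom{m}{t}(2m)^{-t}\le 2^{-3n^3}$. A union bound over the at most $2^{2n^3}$ large cells finishes the proof.
\end{proof}

\subsection{The Depth Lower Bound}\label{sec:depth}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With probability $1-o(1)$, the formula $F$ is unsatisfiable and has the property in Lemma~\ref{lem:heavy}. Fix such an $F$ and an $\SP$ refutation of it of depth $d$. We may assume that $d\le n$, since otherwise we are done.

Each $x\in\cube$ satisfies exactly one of the two inequalities at each internal node, and so follows a unique path from the root to a leaf. Let $Q_v$ be the set of points of $\cube$ whose path visits the node $v$. This set is defined by the at most $n$ inequalities on the path to $v$, so it is a cell. We give each node $v$ a list $W_v$ of at most $6n^3$ clauses of $F$.
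\begin{itemize}
\item \emph{Internal nodes.} Let $W_v$ consist of the clauses that are heavy for $Q_w$, for some child $w$ of $v$ whose cell is large. By Lemma~\ref{lem:heavy}, each of the two children contributes at most $3n^3$ clauses.
\item \emph{Leaves.} For each clause of $F$, consider the convex set of points of $[0,1]^n$ that satisfy its inequality and those on the path to $v$. These sets have no common point, so by Helly's theorem some $n+1$ or fewer of them have none. Let $W_v$ consist of the corresponding clauses. Then every point of $Q_v$ falsifies a clause in $W_v$.
\end{itemize}

Suppose that $x$ ends at a leaf whose cell is large. Then all cells on the path of $x$ are large. Choose a clause $C$ in the list of that leaf which $x$ falsifies. A $2^{-k}$ fraction of the cube falsifies $C$, so by \eqref{eq:k} it is light for the cell of the root. Let $v$ be the \emph{last} node on the path for which $C$ is light for $Q_v$. Either $v$ is the leaf, or $C$ is heavy for the next cell on the path. In both cases $C\in W_v$.

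Thus every such $x$ lies in some $Q_v$ and falsifies a clause of $W_v$ that is light for $Q_v$. Since a path has at most $n+1$ nodes, we have $\sum_v|Q_v|\le(n+1)2^n$, and so the number of such $x$ is at most
\[
\sum_v |W_v|\cdot n^{-5}|Q_v|\;\le\;\frac{6(n+1)}{n^2}\cdot 2^n\;\le\;2^{n-1}.
\]
At least $2^{n-1}$ points therefore end at leaves that receive fewer than $2^{\delta n}$ points each. The tree has at most $2^d$ leaves, so $2^d\cdot 2^{\delta n}\ge 2^{n-1}$. That is, $d\ge(1-\delta)n-1$.
\end{proof}

\subsection{Beyond Linear Queries}\label{sec:other}

Away from the leaves, the proof used nothing about halfspaces except their number. For a family $\calH$ of subsets of $\cube$, an \emph{$\calH$-decision tree for $F$} tests membership in a set of $\calH$ at each internal node. Each leaf names a clause of $F$ that is falsified by all points reaching it.

\begin{thm}\label{thm:general}
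For every integer $r\ge1$ and every $\delta\in(0,1)$ there is a constant $c$ with the following property. For any fixed family $\calH$ of at most $2^{n^r}$ subsets of $\cube$, with probability $1-o(1)$ over $F\sim\calF(n,\lceil c\log n\rceil)$, every $\calH$-decision tree for $F$ has depth at least $(1-\delta)n-1$.
\end{thm}

\begin{proof}
Let a cell now be an intersection of at most $n$ sets, each a member of $\calH$ or the complement of one. There are at most $2^{2n^{r+1}}$ cells. Choose $c$ with $(1-\eta)^c\le 2^{-(2r+8)}$, and repeat the argument with $n^{r+1}$, $n^{-(r+3)}$ and $n^{-(2r+8)}$ in place of $n^3$, $n^{-5}$ and $n^{-12}$. A random clause is again heavy for a given large cell with probability at most $2/(nm)$. Hence, with probability $1-o(1)$, every large cell has at most $3n^{r+1}$ heavy clauses. Let the list at a leaf be the one clause that it names. Each node $v$ again contributes at most $6n^{-2}|Q_v|$ to the final count.
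\end{proof}

A tree-like refutation with $s$ lines, each implied by at most two earlier ones or equal to a clause, yields a decision tree of depth $O(\log s)$ that queries its lines~\cite{IPU}. So these formulas require $2^{\Omega(n)}$ lines in any tree-like semantic system whose lines come from $\calH$. This complements the superpolynomial bounds of \cite{dREGR}, which also cover formulas of constant width and allow many more possible lines relative to the size of the formula.

\section{Conclusion}

We close with three questions about how far this argument can be taken.
\begin{enumerate}
\item Logarithmic width is what makes every clause light at the root. Do random formulas of constant width require $\SP$ depth $\Omega(n)$?
\item Is there an explicit unsatisfiable formula with polynomially many clauses, all light for $\cube$, that has the property in Lemma~\ref{lem:heavy}? The proof in Section~\ref{sec:depth} would apply to it unchanged.
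\item The proof shows that a refutation of depth at most $n$ has at least $2^{(1-\delta)n-1}$ leaves. Without a bound on the depth there are too many cells for our union bound. Can a similar count improve the size bound of Gl\"aser and Pfetsch~\cite{GlP} to $2^{\Omega(n)}$ for refutations of any depth?
\end{enumerate}

\end{document}
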